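\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Irreducible Specht modules at $q=-1$ and crystal rules for weak $(\ell,p)$-partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the irreducible Specht modules of the finite Hecke algebra $H_n(-1)$ over every field. This proves a conjecture of Fayers and Mathas in characteristic zero and a conjecture of Fayers and Lyle in positive characteristic, and it completes the classification of irreducible Specht modules for $H_n(q)$. We then extend Berg's rules for the position of these modules in the crystal $B(\Lambda_0)$ of $\widehat{\mathfrak{sl}_\ell}$ to every $\ell\geq 2$ and every characteristic. For $\ell=2$ there are five possible positions on a string, rather than three. For $\ell\geq3$ we give an exact criterion for the one position which Berg's rules leave undecided.
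\end{abstract}

\section{Introduction}

The aim of this paper is to decide which irreducible $H_n(q)$-modules are Specht modules, and where they lie in the crystal $B(\Lambda_0)$, with no restriction on the field or on the root of unity $q$.

Extending joint work with Vazirani \cite{BV}, Berg \cite[\S3.9.2]{B1}, \cite{B2} treated the case where the field has characteristic zero and $q$ has order $\ell\geq3$. He showed that if an $i$-string contains such a module, then both of its ends are Specht modules, and the only other candidate is the next to last node. His proof starts from the classification of irreducible Specht modules, which was not available for $\ell=2$. Most of our work goes into proving that classification.

\subsection{Background}

Let $\F$ be a field of characteristic $p\geq0$ and let $0\neq q\in\F$. The algebra $H_n=H_n(q)$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_j-q)(T_j+1)=0$. Let $\ell\geq 2$ be minimal with $1+q+\dots+q^{\ell-1}=0$. Thus $\ell=2$ means $q=-1$.

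We write $S^\lambda$ for the Specht module of Dipper and James \cite{DJ1}, and $D^\mu$ for the irreducible module labeled by an $\ell$-regular partition $\mu$. The transpose of $\lambda$ is $\lambda'$ and its hook lengths are $h^\lambda_{(r,s)}$. The box $(r,s)$ has \textit{content} $s-r$ and \textit{residue} $s-r \bmod \ell$. The nodes of $B(\Lambda_0)$ are the $\ell$-regular partitions, and $\widetilde e_i,\widetilde f_i,\varepsilon_i,\varphi_i$ have their usual meanings. Adapting Berg's term, we call $\mu$ a \textit{weak $(\ell,p)$-partition}, or just \textit{weak}, if $D^\mu$ is isomorphic to some Specht module.

Put $\nu(h)=0$ if $\ell\nmid h$. If $\ell\mid h$, let $\nu(h)$ be $1$ when $p=0$, and $1$ plus the exponent of $p$ in $h/\ell$ when $p>0$. We apply $\nu$ to a box by applying it to the hook length. A partition is \textit{$(\ell,p)$-Carter} if it is $\ell$-regular and $\nu$ is constant on each column. It is \textit{$(\ell,p)$-JM} if, for each box with $\nu\neq0$, the function $\nu$ is constant on the row or on the column of that box.

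\begin{theorem}[James--Mathas \cite{JM1}, Fayers \cite{F1}, Lyle \cite{L}]\label{known}
If $\lambda$ is $\ell$-regular, then $S^\lambda$ is irreducible if and only if $\lambda$ is $(\ell,p)$-Carter. If $\ell\geq3$ and $\lambda$ is arbitrary, then $S^\lambda$ is irreducible if and only if $\lambda$ is $(\ell,p)$-JM.
\end{theorem}

Transposition preserves irreducibility. So what remains is the case where $\ell=2$ and $\lambda$ is \textit{doubly singular}, meaning that neither $\lambda$ nor $\lambda'$ is $2$-regular.

\begin{definition}[\cite{FL1,FL2}]\label{FM}
Let $\ell=2$ and let $\lambda$ be doubly singular. Take $a$ maximal with $\lambda_a-\lambda_{a+1}\geq2$, $b$ maximal with $\lambda_b=\lambda_{b+1}>0$, and $c$ maximal with $\lambda_{a+c}>0$. Then $\lambda$ is an \textit{FM-partition} if:
\begin{itemize}
\item $\lambda_r-\lambda_{r+1}\leq1$ for all $r\neq a$;
\item $\lambda_b\geq a-1\geq b$;
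\item $\lambda_1>\dots>\lambda_c$;
\item all addable boxes have the same residue, except that when $c=0$ those in the first row and first column are unrestricted.
\end{itemize}
\end{definition}

An \textit{$m$-core} is a partition with no hook length divisible by $m$.

\begin{theorem}[Fayers--Lyle {\cite[\S2]{FL2}}, Fayers \cite{F2}]\label{necessary}
Let $\ell=2$. If $\lambda$ is doubly singular and $S^\lambda$ is irreducible, then $\lambda$ or $\lambda'$ is an FM-partition. If in addition $p>0$, then $\lambda$ is a $2p$-core.
\end{theorem}

The converse was conjectured by Fayers and Mathas for $p=0$ \cite[Conjecture 2.2]{FL1}, and by Fayers and Lyle for $p>0$ \cite[\S2.2]{FL2}. For $p=0$ it had been checked for $n\leq45$ \cite{FL1}, and Mathas had observed that it holds for rectangles (see \cite{F2}). The case $p=2$ is a theorem of James and Mathas \cite{JM2}, and Fayers verified $p=3,5,7$ by computer \cite{FL2}.

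We will use the following standard facts \cite{DJ1,DJ2,M}. Here $M^*$ is the dual of $M$ under the anti-automorphism fixing each $T_j$, and $M^\#$ is its twist by $T_j\mapsto q-1-T_j$.
\begin{enumerate}
\item[(S1)] Irreducible modules are absolutely irreducible and self-dual, and $(S^\lambda)^*\cong(S^{\lambda'})^\#$.
\item[(S2)] The restriction of $S^\lambda$ to $H_d$ has a Specht filtration, in which $S^\eta$ occurs exactly when $\eta\vdash d$ and $\eta\subseteq\lambda$.
\item[(S3)] If $\lambda$ is an $\ell$-core, or if no finite $\ell$ exists, then $S^\lambda$ is irreducible and projective.
\item[(S4)] If $\ell\geq3$, distinct partitions give non-isomorphic Specht modules.
\end{enumerate}

\subsection{Results of this paper}

Our main theorem settles both conjectures.

\begin{theorem}\label{main}
Let $q=-1$ and let $p\geq0$ be arbitrary. Then $S^\lambda$ is irreducible if and only if $\lambda$ or $\lambda'$ is one of the following:
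\begin{enumerate}
\item a $(2,p)$-Carter partition;
\item an FM-partition which, if $p>0$, is also a $2p$-core.
\end{enumerate}
\end{theorem}

The crystal rules then take the following form.

\begin{theorem}\label{strings}
Let $\ell\geq2$ and $p\geq0$. Let $\mu^0\to\mu^1\to\dots\to\mu^N$ be an $i$-string of $B(\Lambda_0)$, and suppose that $\mu^s$ is weak.
\begin{enumerate}
\item Both $\mu^0$ and $\mu^N$ are weak.
\item If $\ell\geq3$ then $s\in\{0,N-1,N\}$.
\item If $\ell=2$ then $s\in\{0,1,N-2,N-1,N\}$. When $p=0$, there is for every $N\geq4$ a string on which all five of these nodes are weak.
\end{enumerate}
\end{theorem}

Parts 1 and 2 are Berg's theorems when $p=0$. He anticipated them for $p>0$ \cite[Chapter 5]{B1}, and they need no new ideas. Part 3 shows that his rule fails for $\ell=2$ and gives the sharp replacement.

In Section \ref{reduce} we reduce Theorem \ref{main} to a class of partitions suited to induction. Section \ref{zero} treats characteristic zero and Section \ref{positive} treats characteristic $p$. In Section \ref{crystal} we prove Theorem \ref{strings}. There we also determine exactly when $\mu^{N-1}$ is weak for $\ell\geq3$ (Theorem \ref{penultimate}), which answers a question from \cite[Chapter 5]{B1}.

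\section{Reducing FM-partitions to blunt partitions}\label{reduce}

\subsection{Motivation}
Moving to the end of an $i$-string preserves irreducibility of Specht modules. We use this to reach the case $c=0$ of Definition \ref{FM}. We then enlarge that case to a class in which rows and columns can be deleted.

\subsection{The ends of an $i$-string}

Let $\lambda^{-i}$ be $\lambda$ with all removable $i$-boxes removed, and let $\lambda^{+i}$ be $\lambda$ with all addable $i$-boxes added. The next lemma holds for all $\ell$ and $p$. The argument is a known one; see \cite[Lemma 2.13]{BK} and \cite[\S3.10]{B1}.

\begin{lemma}\label{ends}
Suppose $S^\lambda\cong D^\mu$. Then $\lambda$ has exactly $\varepsilon=\varepsilon_i(\mu)$ removable $i$-boxes and $\varphi=\varphi_i(\mu)$ addable $i$-boxes, and
\[ S^{\lambda^{-i}}\cong D^{\widetilde e_i^{\,\varepsilon}\mu},\qquad S^{\lambda^{+i}}\cong D^{\widetilde f_i^{\,\varphi}\mu}. \]
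\end{lemma}

\begin{proof}
Let $e_i$ be the $i$-restriction functor. By the modular branching rules \cite{Br,G,K}, $\varepsilon$ is maximal with $e_i^\varepsilon D^\mu\neq0$, and $[e_i^\varepsilon D^\mu]=\varepsilon!\,[D^{\widetilde e_i^{\,\varepsilon}\mu}]$ in the Grothendieck group. If $\lambda$ has $r$ removable $i$-boxes, the branching rule for Specht modules gives $[e_i^rS^\lambda]=r!\,[S^{\lambda^{-i}}]$ and $e_i^{r+1}S^\lambda=0$. Comparing these proves the claims about removable boxes. The same comparison for $i$-induction proves the others.
\end{proof}

We will also use the set $\{\lambda_r-r:r\geq1\}$ of \textit{beads} of $\lambda$. All other integers are \textit{gaps}. Boxes of $\lambda$ correspond to pairs consisting of a bead and a smaller gap. The bead gives the row, the gap gives the column, and their difference is the hook length. Adding a box of content $x$ moves a bead from $x-1$ to $x$.

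\subsection{Blunt partitions}

From here to the end of Section \ref{positive} we take $q=-1$.

\begin{definition}
A partition $\lambda$ with $a\geq1$ rows is \textit{blunt} if:
\begin{enumerate}
\item[(B1)] $\lambda'_j-\lambda'_{j+1}$ is odd whenever $\lambda'_j<a$ and $\lambda'_{j+1}>0$;
\item[(B2)] $\lambda'_j-\lambda'_{j+1}\leq1$ for $1\leq j\leq a-2$.
\end{enumerate}
Given $a$, we write $\delta=(a-1,a-2,\dots,1)$ and $d=|\delta|$.
\end{definition}

\begin{lemma}\label{closure}
Let $\lambda$ be blunt with $a\geq2$ rows.
\begin{enumerate}
\item We have $\delta\subseteq\lambda$, and $\lambda_r-\lambda_{r+1}\leq1$ for $r<a$.
\item For $a-1\leq j\leq\lambda_1$, the first $j$ columns of $\lambda$ form a blunt partition containing $\delta$. So do the first $a-1$ rows.
\item If $\lambda_1<a$, then $\lambda'$ is blunt.
\end{enumerate}
\end{lemma}

\begin{proof}
By (B2), $\lambda'_j\geq a+1-j$ for $j\leq a-1$. By (B1), no column length less than $a$ is repeated. This proves part 1. Part 2 follows directly from the definition, since deleting the last row replaces $\lambda'_j$ by $\min(\lambda'_j,a-1)$.

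In part 3 we have $\lambda_1=a-1$. By (B2), the rows of length less than $a-1$ are distinct, so by part 1 consecutive ones differ by exactly $1$. This is (B1) for $\lambda'$, and (B2) for $\lambda'$ follows from part 1.
\end{proof}

\begin{proposition}\label{reduction}
For each FM-partition $\lambda$ there is a blunt partition $\kappa$ such that:
\begin{enumerate}
\item if $S^\kappa$ is irreducible, then so is $S^\lambda$;
\item if $p>0$ and $\lambda$ is a $2p$-core, then $h^\kappa_{(1,1)}<2p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $c$. Observe that $\lambda_b$ is the least $j$ with $\lambda'_j-\lambda'_{j+1}\geq2$.

\medskip\noindent\textbf{Case 1: $c=0$.}
We take $\kappa=\lambda$, which has $a$ rows. The columns shorter than $a$ have distinct lengths, so each has an addable box beneath it. These boxes have equal residues, which gives (B1). The inequality $\lambda_b\geq a-1$ gives (B2).

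Since $\lambda_a\geq2$, we have $h_{(r,2)}=h_{(r,1)}-1$ for $r\le a$. Also $h_{(r,1)}-h_{(r+1,1)}\leq2$ for $r<a$, and the last row has hook lengths $1,\dots,h_{(a,1)}$. So every integer from $1$ to $h_{(1,1)}$ is a hook length, and part 2 follows.

\medskip\noindent\textbf{Case 2: $c>0$.}
The rows below row $a$ are $c,c-1,\dots,1$. Hence
\[ \lambda'=(a+c,\dots,a+1,a^m,\gamma_1,\dots,\gamma_r),\qquad m\geq2,\quad a>\gamma_1>\dots>\gamma_r>\gamma_{r+1}=0, \]
where $r\geq 0$. Let $i+1$ be the common residue of the addable boxes. Comparing these boxes shows that $a-\gamma_1\equiv m \bmod 2$ and that $\gamma_j-\gamma_{j+1}$ is odd for $1\le j\le r$. Each column of length other than $a$ ends in a removable $i$-box. The only other removable box is $(a,c+m)$, and it has residue $i$ exactly when $m$ is odd. So $\mu=\lambda^{-i}$ satisfies
\[ \mu'=\begin{cases}(a+c-1,\dots,a+1,a^{m+1},\gamma_1-1,\dots,\gamma_r-1)& m\text{ even},\\
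(a+c-1,\dots,a+1,a^{m},a-1,\gamma_1-1,\dots,\gamma_r-1)& m\text{ odd}.\end{cases} \]

We claim that $\mu$ is an FM-partition, with the same $a$ and with $c-1$ in place of $c$. Its only repeated column length is $a$, and its rows from row $a$ downward are distinct. A difference $\lambda'_j-\lambda'_{j+1}$ which changes is either odd and drops by one, or even and grows by one. So the set of $j$ where this difference is at least $2$ does not change. Thus $\mu$ is doubly singular and satisfies the first two conditions of Definition \ref{FM}.

Since $\lambda_1>\dots>\lambda_c$, we have $c\leq b<a$, and each of the first $c-1$ rows loses a box. This gives the third condition. An addable box of $\mu$ is either a removed box or an addable box of $\lambda$. Each addable box of $\lambda$ outside the first row lies directly below or to the right of a removed box, so it is not addable for $\mu$. When $c\geq2$, this is also true of the one in the first row. This gives the fourth condition and proves the claim.

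Since $\lambda$ has no addable $i$-box, $\lambda=\mu^{+i}$. By Lemma \ref{ends}, $S^\lambda$ is irreducible if $S^\mu$ is. The beads of $\mu$ come from those of $\lambda$ by exchanging $x-1$ and $x$ for all $x\equiv i$, so the two partitions have the same even hook lengths. We finish by applying the inductive hypothesis to $\mu$.
\end{proof}

\begin{example}
The FM-partition $(4,3,3,1)$ has $a=3$ and $c=1$. Removing its two removable $1$-boxes gives the blunt partition $(3,3,3)$.
\end{example}

\section{Irreducibility in characteristic zero}\label{zero}

\subsection{Motivation}
The staircase $\delta$ is a $2$-core. Let $\pi\in H_d$ be the central idempotent of the block of $S^\delta$. We show that any nonzero vector of $\pi S^\lambda$ generates a submodule containing all of $\pi S^\lambda$. Induction then shows that $\pi$ kills no nonzero submodule or quotient of $S^\lambda$. The first step uses the injectivity of the Steinberg module, a standard source of information on decomposition numbers (compare the reciprocity in \cite{Le}).

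\subsection{Definitions and preliminaries}\label{words}

In this subsection $p$ is arbitrary unless stated otherwise. Let $W_n$ have as basis the words $w=w_1\cdots w_n$ in the positive integers. The word $w$ stands for the tabloid with $j$ in row $w_j$. For any parameter $q$, the action is
\[ T_jw=\begin{cases} q\,w& w_j=w_{j+1},\\ s_jw& w_j<w_{j+1},\\ (q-1)w+q\,s_jw& w_j>w_{j+1},\end{cases} \]
where $s_j$ exchanges positions $j$ and $j+1$. A word has \textit{weight} $\alpha$ if each letter $k$ occurs $\alpha_k$ times. The words of weight $\alpha$ span the permutation module $M^\alpha$, and we let $u_\alpha$ be their sum. Words are multiplied by concatenation.

At $q=-1$, the Specht module $S^\lambda\subseteq M^\lambda$ is generated by
\[ z_\lambda=u_{(1^{\lambda'_1})}\,u_{(1^{\lambda'_2})}\cdots. \]
Also $(M^\alpha)^\#\cong M^\alpha$, because the trivial and sign modules coincide.

Let $W_n^a$ be the span of the words in $1,\dots,a$. After adjoining a square root of $q$ and rescaling words, $W^a_n$ is the tensor power $V^{\otimes n}$ of the natural module for Lusztig's quantum group $U$ of $\mathfrak{sl}_a$. Write $\Delta(\lambda)$ for the Weyl module. We need four known facts.
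\begin{enumerate}
\item[(Q1)] The images of $U$ and $H_n$ in $\End(V^{\otimes n})$ are the commutants of each other \cite{DPS}.
\item[(Q2)] If $\lambda$ has at most $a$ rows, $S^\lambda$ consists of the vectors of $M^\lambda$ killed by all divided powers $E_k^{(r)}$ with $r>0$. Thus $S^\lambda=\Hom_U(\Delta(\lambda),V^{\otimes n})$. This is the kernel intersection theorem \cite[\S7]{DJ1}.
\item[(Q3)] If $\nu$ is constant on each row of $\eta$, then $\Delta(\eta)$ is irreducible \cite[\S4]{JM1}.
\item[(Q4)] Over $\mathbb{C}$, the Steinberg module $\Delta(\delta)$ is irreducible and injective among finite dimensional weight modules. See \cite{N}, which covers roots of unity of even order.
\end{enumerate}

\subsection{All blunt partitions give irreducible modules}

\begin{lemma}\label{steinberg}
Let $\F=\mathbb{C}$ and let $\lambda$ be blunt with $a\geq2$ rows. If $0\neq f\in\pi S^\lambda$, then $\pi S^\lambda\subseteq H_nf$.
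\end{lemma}

\begin{proof}
Deleting the columns of length $a$ does not change $\Delta(\lambda)$. By (B1), in the partition that remains the hook lengths in each row have the same parity. So $\Delta(\lambda)$ is irreducible by (Q3).

The $H_d$-module $\pi V^{\otimes d}$ is a direct sum of copies of $S^\delta$. By (Q1) it is a direct sum of copies of one irreducible $U$-module. It contains the highest weight vector $z_\delta$, so that module is $\Delta(\delta)$. Tensoring with a finite dimensional module preserves injectivity, so
\[ \pi V^{\otimes n}=\pi V^{\otimes d}\otimes V^{\otimes(n-d)} \]
is injective by (Q4).

Now let $g\in\pi S^\lambda$. By (Q2), $f$ and $g$ are maps $\Delta(\lambda)\to\pi V^{\otimes n}$, and $f$ is an embedding. Hence $g=h\circ f$ for some $h\in\End_U(V^{\otimes n})$. By (Q1), $h$ comes from $H_n$.
\end{proof}

\begin{theorem}\label{charzero}
If $p=0$ and $\lambda$ is blunt, then $S^\lambda$ is irreducible.
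\end{theorem}

\begin{proof}
By (S1) we may take $\F=\mathbb{C}$. We use induction on $|\lambda|$. By Lemma \ref{closure}(3) we may transpose if necessary and assume that $\lambda_1\geq a$, where $a$ is the number of rows. The case $a=1$ is trivial, so let $a\geq2$.

Let $\sigma$ consist of the first $a-1$ columns of $\lambda$, and $\tau$ of the first $a-1$ rows. Both are blunt, contain $\delta$, and are smaller than $\lambda$. So $S^\sigma$ and $S^{\tau'}$ are irreducible, and by (S2) neither is killed by $\pi$.

The $H_{|\sigma|}$-submodule generated by $z_\lambda$ is a copy of $S^\sigma$. It is irreducible and generates $S^\lambda$, so it embeds in every nonzero quotient of $S^\lambda$. Thus $\pi$ kills no nonzero quotient of $S^\lambda$. Using $\tau'$, we get the same statement for $S^{\lambda'}$. Both $*$ and $\#$ preserve $S^\delta$, so by (S1), $\pi$ kills no nonzero submodule of $S^\lambda$.

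Let $M\subseteq S^\lambda$ be a nonzero submodule. Then $\pi M\neq0$, so $\pi S^\lambda\subseteq M$ by Lemma \ref{steinberg}. Hence $\pi$ kills $S^\lambda/M$, and $M=S^\lambda$.
\end{proof}

\section{Irreducibility in characteristic $p$}\label{positive}

\subsection{Motivation}
Now let $p>0$. The Steinberg module is no longer injective, so we need a different argument. We show that $S^\lambda$ is self-dual and has only scalar endomorphisms. The second step is modeled on James's treatment of homomorphisms out of $2$-regular Specht modules \cite[\S13]{J}. In place of $2$-regularity we use the irreducibility of a smaller Specht module.

Throughout, $t$ is an indeterminate and $[k]=(t^k-1)/(t-1)$.

\subsection{Three lemmas needed for the main theorem}

\begin{lemma}\label{selfdual}
If $\lambda$ is blunt and $h^\lambda_{(1,1)}<2p$, then $S^\lambda\cong(S^\lambda)^*$.
\end{lemma}

\begin{proof}
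The Specht module and its invariant bilinear form are defined over the unique factorization domain $R=\mathbb{Z}[t,t^{-1}]$, with parameter $t$. Divide the Gram matrix by the greatest common divisor of its entries and call the result $G$. Then $\det G\neq0$. It is enough to show that $\det G$ survives the map $R\to\F$ with $t\mapsto-1$.

Suppose that a prime factor $\omega$ of $\det G$ maps to zero. Over the fraction field $K$ of $R/(\omega)$, the matrix $G$ gives a nonzero degenerate invariant form, so $S^\lambda$ is reducible over $K$. By (S3), $\omega$ divides $[h]$ for some hook length $h$. Thus, up to a unit, $\omega$ is a cyclotomic polynomial $\Phi_m$ with $2\leq m<2p$.

For $m>2$, the integer $\Phi_m(-1)$ equals $r$ if $m/2$ is a power of a prime $r$, and equals $1$ otherwise. As $m<2p$, it is nonzero in $\F$. So $m=2$, which means that $K=\mathbb{Q}$ and $t=-1$. This contradicts Theorem \ref{charzero}.
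\end{proof}

Fix a partition $\kappa\vdash n$ and cut the positions $1,\dots,n$ into consecutive segments of lengths $\kappa'_1,\kappa'_2,\dots$. We call these segments \textit{columns}. Let $\theta:S^\kappa\to W_n$ be a homomorphism. If $j$ and $j+1$ lie in one column, then $T_j$ acts as $-1$ on $z_\kappa$, and hence on $\theta(z_\kappa)$. It follows that the coefficient of a word in $\theta(z_\kappa)$ does not change when its letters are rearranged within columns.

\begin{definition}
A column is \textit{clean} for $\theta$ if no word occurring in $\theta(z_\kappa)$ has a repeated letter in that column.
\end{definition}

By the symmetry just noted, cleanness can be tested on any one pair of positions in the column.

\begin{lemma}\label{spread}
Let $\theta:S^\kappa\to W_n$ be a homomorphism and let $1\le j<\kappa_1$.
\begin{enumerate}
\item If column $j$ is clean, then so is column $j+1$.
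\item If column $j+1$ is clean and $\kappa'_j-\kappa'_{j+1}\leq1$, then column $j$ is clean.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_{r,s}$ be the sum of the $T_\sigma$ over the minimal length representatives $\sigma$ of $S_{r+s}/(S_r\times S_s)$. Over $R$, the element $\sum_{\sigma\in S_m}T_\sigma$ sends a word of length $m$ and weight $\alpha$ to a power of $t$ times $\prod_k[\alpha_k]!\,u_\alpha$. Use this for $m=r$, $s$ and $r+s$, cancel the factorials, and set $t=-1$. For $|\gamma|=r$ and $|\eta|=s$ we get
\begin{equation}\label{shuffle}
g_{r,s}(u_\gamma u_\eta)=\pm\prod_k\qbin{\gamma_k+\eta_k}{\eta_k}\,u_{\gamma+\eta}.
\end{equation}
The Gaussian binomial coefficients here are evaluated at $-1$, so $\qbin21=0$ and $\qbin22=\qbin32=1$.

For part 1 we may assume $\kappa'_{j+1}\geq2$. Put $r=\kappa'_j$, and let $g=g_{r,2}$ act on column $j$ together with the next two positions. In $z_\kappa$, these $r+2$ positions carry only letters at most $\kappa'_j<r+2$. So in each term $u_\gamma u_\eta$ some letter has $\gamma_k=\eta_k=1$. By \eqref{shuffle} we get $gz_\kappa=0$, and hence $g\,\theta(z_\kappa)=0$.

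Fix the letters in all other positions. The corresponding component of $\theta(z_\kappa)$ has the form $\sum b_{\gamma,\eta}u_\gamma u_\eta$, where all $\gamma_k\leq1$ because column $j$ is clean. Consider a pair $(\gamma,\eta)$ with $\eta_k=2$ for some $k$. After applying $g$, it contributes $\pm b_{\gamma,\eta}$ to the coefficient of $u_{\gamma+\eta}$. Any other pair $(\bar\gamma,\bar\eta)$ with the same sum has $\bar\gamma_k=\bar\eta_k=1$ and contributes zero. Hence $b_{\gamma,\eta}=0$, and column $j+1$ is clean.

For part 2 we may assume $\kappa'_j\geq2$. Put $r=\kappa'_{j+1}$, and let $g_{2,r}$ act on column $j+1$ together with the two preceding positions. The hypothesis says that $\kappa'_j<r+2$, so the same argument applies.
\end{proof}

The next lemma supplies a clean column to start from.

\begin{lemma}\label{start}
Let $\kappa\vdash n$ have $a\geq2$ rows and at least $a$ columns. Let $\sigma$ consist of its first $a-1$ columns. Suppose that $\delta\subseteq\sigma$ and that $S^\sigma$ is irreducible. Then column $a$ is clean for every homomorphism $\theta:S^\kappa\to W_n$.
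\end{lemma}

\begin{proof}
We may assume $\kappa'_a\geq2$. Put $m=|\sigma|$ and $T=T_{m+1}$. No word occurring in an element of $(1+T)W_n$ has equal letters in positions $m+1$ and $m+2$. So it is enough to prove that $z_\kappa\in(1+T)S^\kappa$. The $H_m$-module $Y=H_mz_\kappa\cong S^\sigma$ is irreducible, and $T$ commutes with $H_m$. Hence we only need one nonzero vector in $Y\cap(1+T)S^\kappa$.

Let $H_{d+2}$ act on positions $m-d+1,\dots,m+2$, so that its last generator is $T$. For this proof, regard $\pi\in H_d$ as an element of this copy of $H_{d+2}$. This copy of $H_d$ is conjugate in $H_m$ to the usual one, so $\pi Y\neq0$ by (S2). Since $z_\kappa\in(1+T)W_n^a$, we have
\[ 0\neq\pi Y\subseteq P\cap S^\kappa,\qquad\text{where } P=\pi(1+T)W^a_n. \]

Define the Jucys--Murphy elements of $H_{d+2}$, in terms of its own generators, by $L_1=0$ and $L_{k+1}=q^{-1}(T_kL_kT_k+T_k)$. Put $Z=L_{d+1}+L_{d+2}-1$. This element commutes with $\pi$ and with $T$. Every $v\in P$ has $Tv=-v$, and the recursion then gives
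\begin{equation}\label{jm}
Zv=(1+T)L_{d+1}v.
\end{equation}

We claim that $Z$ is invertible on $P$. The $H_{d+2}$-module $W^a_n$ is a direct sum of copies of $W^a_{d+2}$, so we may work in $W^a_{d+2}$. Lift to the ring $\mathcal{O}=\F[t]_{(t+1)}$, with parameter $t$. The Schur element of $\delta$ is a power of $t$ times the product of the $[h]$ over its hook lengths. These hook lengths are odd, so the Schur element is a unit. Hence the primitive central idempotent $\widehat\pi$ attached to $\delta$ over $\F(t)$ is defined over $\mathcal{O}$, and it reduces to $\pi$. The $Z$-stable lattice
\[ \widehat P=\widehat\pi\,(1-t^{-1}T)\,W^a_{d+2}(\mathcal{O}) \]
maps onto $\pi(1+T)W^a_{d+2}$.

Over $\F(t)$, the module $W^a_{d+2}$ is a direct sum of Specht modules $S^\eta$ with at most $a$ rows. In the seminormal basis \cite[Chapter 3]{M}, $L_k$ acts by $[x]$, where $x$ is the content of the box containing $k$. The element $\widehat\pi(1-t^{-1}T)$ kills $S^\eta$ unless $\eta$ is obtained from $\delta$ by adding two boxes in different rows. Such boxes have the form $(r,a+1-r)$, so their contents $x$ and $y$ have the same parity. Each eigenvalue $[x]+[y]-1$ of $Z$ on $\widehat P$ therefore reduces to $\pm1$. So $Z$ is invertible on $\widehat P$, and the claim follows.

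Thus $Z$ maps the finite dimensional space $P\cap S^\kappa$ onto itself. By \eqref{jm}, this space lies in $(1+T)S^\kappa$. In particular $\pi Y$ does, as required.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{charp}
If $\lambda$ is blunt and $h^\lambda_{(1,1)}<2p$, then $S^\lambda$ is irreducible.
\end{theorem}

\begin{proof}
We use induction on $|\lambda|$. The bound on $h_{(1,1)}$ passes to transposes and to subdiagrams. As in Theorem \ref{charzero}, we may assume that $\lambda$ has $a$ rows with $\lambda_1\geq a\geq2$. Let $\mu$ consist of the first $a$ columns of $\lambda$, and let $\rho$ consist of the remaining columns. Then $\mu$ is blunt and $z_\lambda=z_\mu z_\rho$.

We will use the following observation twice. Suppose a word whose weight is a partition $\eta$ is cut into columns of lengths $\eta'_1,\eta'_2,\dots$, and no column has a repeated letter. Then column $j$ contains exactly the letters $1,\dots,\eta'_j$. Indeed, $1$ must occur in every column, then $2$ in every column of length at least two, and so on.

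\medskip\noindent\textbf{Step 1: the first $a$ columns.}
The partition $\kappa=\mu'$ has $a$ rows and $a$ columns. Its first $a-1$ columns are the transpose of the first $a-1$ rows of $\mu$. By Lemma \ref{closure}(2) and induction, they contain $\delta$ and label an irreducible Specht module. So column $a$ is clean for every homomorphism $S^\kappa\to W_{|\kappa|}$, by Lemma \ref{start}. By Lemma \ref{closure}(1), $\kappa'_j-\kappa'_{j+1}\le 1$ for $j<a$. Lemma \ref{spread}(2) now shows that all $a$ columns are clean.

Consequently no letter occurs more than $a$ times in a word of the image of $z_\kappa$. If that image lies in $M^\kappa$, the observation shows that it is a multiple of $z_\kappa$. By Lemma \ref{selfdual} and (S1), $S^\mu\cong(S^\kappa)^\#$. Twisting by $\#$, we conclude that
\begin{equation}\label{square}
\End(S^\mu)=\F,\qquad \Hom(S^\mu,M^\alpha)=0\ \text{ if some }\alpha_k>a.
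\end{equation}

\noindent\textbf{Step 2: endomorphisms of $S^\lambda$.}
Let $\theta\in\End(S^\lambda)$. By Lemma \ref{closure}(2) and induction, Lemma \ref{start} applies to $\lambda$. Together with Lemma \ref{spread}(1), it shows that all columns $j\geq a$ are clean for $\theta$.

Write $\theta(z_\lambda)=\sum_wv_w\,w$, where $w$ runs over words of length $|\rho|$. An element of $H_{|\mu|}$ which kills $z_\mu$ also kills $z_\lambda$, and hence each $v_w$. So $z_\mu\mapsto v_w$ defines a homomorphism $S^\mu\to M^{\lambda-\beta}$, where $\beta$ is the weight of $w$. If $v_w\neq0$, then \eqref{square} gives
\[ \beta_k\geq\max(\lambda_k-a,0)=\rho_k\qquad\text{for all }k. \]
Since $|\beta|=|\rho|$, this forces $\beta=\rho$. By the observation, $\theta(z_\lambda)=v\,z_\rho$ for some $v\in M^\mu$.

By (Q2), every $E_k^{(r)}$ with $r>0$ kills both $vz_\rho$ and $z_\rho$. The coproduct formula shows that $E_k^{(r)}(vz_\rho)$ is a nonzero scalar times $(E_k^{(r)}v)z_\rho$. So $E_k^{(r)}v=0$, and $v\in S^\mu$ by (Q2). Now $z_\mu\mapsto v$ is an endomorphism of $S^\mu$, so $v\in\F z_\mu$ by \eqref{square}. Hence $\theta$ is a scalar.

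\medskip\noindent\textbf{Step 3: irreducibility.}
Let $D$ be an irreducible submodule of $S^\lambda$. Both $D$ and $S^\lambda$ are self-dual, by (S1) and Lemma \ref{selfdual}, so $D$ is also a quotient of $S^\lambda$. This gives an endomorphism with image $D$. It is a nonzero scalar, so $D=S^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\lambda$ or $\lambda'$ is $2$-regular, apply Theorem \ref{known}. If $\lambda$ is doubly singular, the condition is necessary by Theorem \ref{necessary}. It is sufficient by Proposition \ref{reduction}, together with Theorem \ref{charzero} when $p=0$ and Theorem \ref{charp} when $p>0$.
\end{proof}

\begin{example}
The partition $(8,8,7,6,5,5)$ is an FM-partition with $a=6$, $b=5$ and $c=0$. Its hook lengths take all values from $1$ to $13$. So its Specht module at $q=-1$ is irreducible exactly when $p=0$ or $p\geq7$.
\end{example}

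\section{Crystal rules for weak $(\ell,p)$-partitions}\label{crystal}

\subsection{The next to last node for $\ell\geq3$}

The following criterion extends the one given in \cite{BV} for $(\ell,0)$-Carter partitions to all weak partitions and all $p$.

\begin{theorem}\label{penultimate}
Let $\ell\geq3$, and suppose $S^\lambda\cong D^\mu$ with $\varepsilon_i(\mu)=0$. Let $x_1,\dots,x_N$ be the addable $i$-boxes of $\lambda$, with contents $c_1>\dots>c_N$. For $0<s<N$, the node $\widetilde f_i^{\,s}\mu$ is weak if and only if $s=N-1$ and some $k$ satisfies all of the following:
\begin{enumerate}
\item[(a)] no box of $\lambda$ in the row or column of $x_k$ has hook length divisible by $\ell$;
\item[(b)] if $k>1$, then $x_k$ is in row $k$ and $\nu(c_j-c_k)$ is the same for all $j<k$;
\item[(c)] if $k<N$, then $x_k$ is in column $N-k+1$ and $\nu(c_k-c_j)$ is the same for all $j>k$.
\end{enumerate}
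In that case the corresponding Specht module is labeled by $\lambda^{+i}\setminus\{x_k\}$.
\end{theorem}

\begin{proof}
By Lemma \ref{ends}, $\lambda$ has no removable $i$-box. By that lemma, (S4) and Theorem \ref{known}, $\widetilde f_i^{\,s}\mu$ is weak exactly when $\eta=\lambda\cup X$ is $(\ell,p)$-JM for some $X\subseteq\{x_1,\dots,x_N\}$ of size $s$. The removable $i$-boxes of $\eta$ are the elements of $X$.

Suppose $\eta$ is $(\ell,p)$-JM. Take $x_j\in X$ and $x_k\notin X$, and assume first that $j<k$. The box of $\eta$ in the row of $x_j$ and the column of $x_k$ has hook length $c_j-c_k$, which is divisible by $\ell$. Its row contains the hook length $1$, so $\nu$ is a nonzero constant on its column. Hence every row of $\eta$ above $x_k$ ends in an $i$-box, and these boxes are necessarily removable. So they are $x_1,\dots,x_{k-1}$, they all lie in $X$, and (b) holds.

If $j>k$, the transposed argument shows that $\nu$ is a nonzero constant on the row of $x_k$ in $\eta$, that $x_{k+1},\dots,x_N\in X$, and that (c) holds. As $X$ is nonempty, these two statements show that it omits only one box $x_k$. Thus $s=N-1$, and both (b) and (c) hold.

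Suppose (a) fails in the row of $x_k$. Then $\lambda$ has a gap $y-1$ with $y\equiv i \bmod \ell$ and $y<c_k$. Since $\lambda$ has no removable $i$-box, $y$ is a gap too, and both remain gaps in $\eta$. The row of $x_k$ in $\eta$ then contains the hook lengths $c_k-y$ and $c_k-y-1$, so $\nu$ is not constant on it. This forces $k=N$. But then the column of the box with hook length $c_k-y$ contains the hook length $c_1-y+1$, which is not divisible by $\ell$. This contradicts the JM condition. The statement for the column of $x_k$ follows by transposing.

Conversely, assume (a)--(c) and let $\eta=\lambda^{+i}\setminus\{x_k\}$. The partition $\lambda^{+i}$ is $(\ell,p)$-JM by Lemma \ref{ends}, and $\eta$ comes from it by moving the bead $c_k$ to $c_k-1$. Take a bead $u$ and a gap $g<u$ of $\eta$ with $u\equiv g \bmod \ell$. We check the JM condition at this box.

\medskip\noindent\textbf{Case 1: $u\equiv i$.}
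By the row part of (a), every $y\equiv i$ less than $c_k$ is a bead of $\eta$, so $g\geq c_k$. By the column part, $u$ is not a bead of $\lambda$, so $u=c_j$ for some $j<k$. If $g=c_k$, then $\nu$ is constant on the column by (b). If $g>c_k$, the same box occurs in $\lambda^{+i}$, in a row containing the hook length $1$. So $\nu$ is constant on its column in $\lambda^{+i}$, and this column has the same hook lengths in $\eta$.

\medskip\noindent\textbf{Case 2: $u\equiv i-1$.}
This is the transpose of Case 1.

\medskip\noindent\textbf{Case 3: $u\not\equiv i,i-1$.}
The same box occurs in $\lambda^{+i}$. If $\nu$ is constant on its column there, then $c_k<g$, and the hook lengths in the column are unchanged in $\eta$. If $\nu$ is constant on its row, then $c_k-1>u$, and the hook lengths in the row are unchanged.
\end{proof}

\begin{example}
Let $\ell=3$, $i=0$ and $\lambda=(9,4,2,1,1)$, which is $(3,p)$-Carter for every $p$. The addable $0$-boxes have contents $9,3,0$, and only $k=3$ satisfies (c). It also satisfies (a), while (b) asks that $\nu(9)=\nu(3)$. So $\widetilde f_0^{\,2}\lambda$ is weak exactly when $p\neq3$.
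\end{example}

\subsection{Proof of Theorem \ref{strings}}

\begin{proof}
Part 1 follows from Lemma \ref{ends}, and part 2 then follows from Theorem \ref{penultimate}.

Let $\ell=2$ and $S^\lambda\cong D^{\mu^s}$. By Lemma \ref{ends}, $\lambda$ has $s$ removable and $N-s$ addable $i$-boxes. Transposition preserves residues modulo $2$, so by Theorem \ref{main} we may assume that $\lambda$ is $(2,p)$-Carter or an FM-partition.

In both cases there is a residue $j$ such that all addable boxes outside the first row and column have residue $j$, and at most one removable box does. For a Carter partition this holds because all rows end in the same residue. For an FM-partition it holds because every removable box other than $(a,\lambda_a)$ is adjacent to an addable box outside the first row and column. If $i=j$ we get $s\leq1$, and otherwise $N-s\leq2$.

Finally let $p=0$ and $N\geq4$. Put $a=N-1$, choose an odd $m\geq a$, and let
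\[ \lambda=(m+a-1,\,m+a-2,\,\dots,\,m). \]
This is a Carter partition. All $N$ of its addable boxes have residue $i\equiv a$, and none of its removable boxes does. Adding the box in row $a$ gives an FM-partition, and so does adding the boxes in rows $2,\dots,a$. Adding those in rows $1,\dots,a$ gives a Carter partition, and so does adding all $N$. By Theorem \ref{main} and Lemma \ref{ends}, the $i$-string starting at $\lambda$ is weak in positions $0,1,N-2,N-1$ and $N$.
\end{proof}

\begin{example}
For $\ell=2$ and any $p$, all four nodes of the $0$-string
\[ (2,1)\to(3,1)\to(3,2)\to(3,2,1) \]
are weak, except that $(3,2)$ is not weak when $p=2$. The second node has $D^{(3,1)}\cong S^{(2,2)}$. It occupies a position which is impossible for $\ell\geq3$.
\end{example}

\section{Conclusion}

Theorems \ref{known} and \ref{main} together list the irreducible Specht modules of $H_n(q)$ over every field. Fayers \cite{F3} reduced the corresponding problem for Hecke algebras of type $B$ at $q=-1$ to type $A$, so Theorem \ref{main} supplies the missing input there as well.

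Two other problems from \cite[Chapter 5]{B1} are not addressed here. One asks for a construction of the irreducible modules indexed by the nodes of the ladder crystal. The other is the conjectured inequality between the dimensions of the Specht modules at the two extremes of a regularization class.

\end{document}
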